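\documentclass[reprint,aps,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Spectral density of arbitrarily correlated random matrices\\ and multiply reentrant stability in hetero-associative memory networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Marchenko–Pastur and elliptic laws are two limits of one spectral density, that of a product of two Gaussian matrices with a single correlation coefficient. Used as the connectivity of a hetero-associative memory, this product gives a network that can lose, regain, and again lose its stability as patterns are added. Here we drop the assumption that the patterns are independent and statistically identical. For an arbitrary covariance among keys and values, we express the density by an explicit trace formula, find its support, and prove that it describes the eigenvalues. We then determine how stability depends on the load for $K$ classes of independent key–value pairs. Stability is decided by two real spectral edges and changes at most $2K+1$ times, a bound that is attained for every $K$. Moreover, any finite family of disjoint load intervals is exactly the family of unstable windows of some network. Reentrance, which for identical patterns requires more patterns than neurons, can therefore occur at arbitrarily low load.
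\end{abstract}
\maketitle

The eigenvalues of a large random matrix typically fill a deterministic region with a deterministic density. Random matrix theory identifies these limiting laws, and two of them underlie many of its applications to data and to dynamics.

The first is the Marchenko–Pastur law for sample covariance matrices \cite{MP}. Much of its usefulness comes from its generality. It is available for an arbitrary population covariance, and the support of the spectrum can be read off from one explicit function \cite{SC}.

The second is the elliptic law for asymmetric matrices \cite{Girko,Sommers}. The edge of the ellipse decides whether a fixed point of a large interacting system, such as a neural network or an ecosystem, is linearly stable.

Both laws are limits of the density of a product $UV^\top$ whose factors have one correlation coefficient \cite{KS,ABK,Baron}. Tomoto and Teramae \cite{TT} derived this density for real matrices by a saddle-point method and applied it to a hetero-associative memory \cite{KA}. They found that stability can change three times as the number of patterns grows, and asked how general such reentrance is.

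More general covariances have been treated by formal methods. These works cover time-lagged matrices \cite{Jarosz,NT}, spectral domains of correlated Wishart matrices \cite{VB}, and, recently, a non-Hermitian Marchenko–Pastur relation for arbitrary covariance \cite{BVR}. Bousseyroux and Potters \cite{BP} give self-consistent equations and candidate boundaries for a fixed matrix times a rotationally invariant one, noting that a candidate need not be an edge. Convergence theorems exist for autocovariance matrices \cite{BH} and, without an explicit density, for fixed polynomials in independent matrices and their adjoints \cite{Han}. Positivity of the density is known for additive deformations of circular operators \cite{BYZ,AK}.

In this work, we solve the ensemble with arbitrary covariance and use the solution to answer the question of Ref.~\cite{TT} for heterogeneous patterns. Our self-consistent equation is of the type found in Refs.~\cite{Jarosz,BVR,BP}, and our boundary is of the type predicted in Ref.~\cite{BP}. What we add is the density formula, proofs that it describes the bulk and the edges, and the classification of stability. All proofs are in the Supplemental Materials.

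Consider the ensemble
\begin{align}
J=\frac1N UV^\top=\frac1N ZTZ^\top. \label{J}
\end{align}
Here $U$ and $V$ are real $N\times M$ matrices, and the rows of $(U,V)$ are independent centered Gaussian vectors with a common, arbitrary covariance. The second form follows by writing $U=ZA_U$ and $V=ZA_V$, where $Z$ is an $N\times 2M$ standard Gaussian matrix, and setting $T=A_UA_V^\top$. We assume $T\neq\pm T^\top$, since otherwise $J$ is symmetric or antisymmetric and the classical theory applies. We write $\alpha=M/N$ and $\kappa=\operatorname{rank}T/N$, and $\tr=N^{-1}\Tr$ for matrices of any size.

As in Refs.~\cite{Sommers,TT}, we start from the potential
\begin{align}
\Phi_J(z,\eta)=\tr\log\left[(z-J)^\dagger(z-J)+\eta^2\right],
\end{align}
whose Laplacian at $\eta=0$ is $4\pi$ times the eigenvalue distribution. Its limit is described by two parameters, $w\in\mathbb C$ and $t\ge0$, not both zero. Define
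\begin{gather}
\omega=\begin{pmatrix}it&w\\ \bar w&it\end{pmatrix},\quad
\bT=\begin{pmatrix}0&T\\T^\top&0\end{pmatrix},\nonumber\\
X=\bT(\omega-\bT)^{-1},\quad f(w,t)=\tfrac12\tr XX^\dagger,\nonumber\\
Q=X\omega=\begin{pmatrix}-iP&B\\B^\dagger&-iP'\end{pmatrix}. \label{defs}
\end{gather}
The self-consistent equations are
\begin{align}
z=w+\tr B,\qquad \eta=t(1-f),\qquad f\le1. \label{sc}
\end{align}
At $t=0$ they involve only $f(w,0)=\|T(w-T)^{-1}\|_F^2/N$ and the map $z=\psi(w)$, where
\begin{align}
\psi(w)=w+w\tr T(w-T)^{-1}.
\end{align}
Let $\Omega$ be the set of $w\ne0$ outside the spectrum of $T$ with $f(w,0)<1$. Our first result has three parts.

(i) For every $z\ne0$, Eq.~\eqref{sc} with $\eta=0$ has exactly one solution. Let $\mathcal D$ be the set of $z\neq0$ for which $t>0$. Put $\rho_{\rm b}=0$ outside $\mathcal D$, and inside $\mathcal D$ put
\begin{align}
\rho_{\rm b}(z)=\frac1\pi\,
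\frac{ab+|h|^2}{b(|d|^2-a^2)-2\RE(\bar d h^2)-2a|h|^2}, \label{rho}
\end{align}
where
\begin{align*}
a&=\tr PP'-t^2,& b&=\tr P^2-t^2,\\
d&=\tr B^2-w^2,& h&=\tr PB+tw.
\end{align*}
This function is real analytic and strictly positive in $\mathcal D$, and
\begin{align}
\rho=\rho_{\rm b}+\max(0,1-\kappa)\,\delta(z)
\end{align}
is a probability measure. Apart from the origin, the complement of its support is exactly $\psi(\Omega)$.

(ii) Let $\|T\|$ and $\alpha$ stay bounded as $N\to\infty$. For every smooth compactly supported $\varphi$, the eigenvalues $\lambda_i$ of $J$ satisfy
\begin{align}
\E\Big|\frac1N\sum_i\varphi(\lambda_i)-\int\varphi\,d\rho\Big|\le CN^{-1/20}. \label{rate}
\end{align}

(iii) Under the same bounds, fix $\epsilon>0$. For large $N$, with probability at least $1-e^{-cN}$, $J$ has no eigenvalue $\psi(w)$ such that $\epsilon\le|w|\le1/\epsilon$, $f(w,0)\le1-\epsilon$, and $\|T(w-T)^{-1}\|\le1/\epsilon$.

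The constants depend only on the assumed bounds and on $\varphi$ or $\epsilon$. For independent identical pairs, Eq.~\eqref{rho} reduces to the density of Refs.~\cite{ABK,TT}, and hence contains the Marchenko–Pastur and elliptic laws. Suppose more generally that $T$ consists of finitely many fixed blocks, each repeated a number of times proportional to $N$. Then (i)–(iii) imply that the spectrum of $J$ converges as a set to the support of $\rho$, apart from the origin.

We now turn to the memory network of Ref.~\cite{TT},
\begin{align}
\bm x_{n+1}&=r\bm x_n+(1-r)(J\bm x_n+\text{input}),\nonumber\\
J&=\sum_{m=1}^M\big(U^{(m)}-V^{(m)}\big)U^{(m)\top}, \label{net}
\end{align}
with $0<r<1$. We take independent Gaussian pairs that fall into $K$ classes, with fixed proportions $p_j>0$. In class $j$, the components of the value $U^{(m)}$ and of the key $V^{(m)}$ have variances $1/N$ and $k_j^2/N$ and correlation coefficient $\tau_j\in(-1,1)$. Then $J$ has the form \eqref{J}, with one block per pattern:
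\begin{align}
T_j=\begin{pmatrix}c_j&\sqrt{s_j^2-c_j^2}\\0&0\end{pmatrix},\qquad
\begin{aligned}c_j&=1-k_j\tau_j,\\ s_j^2&=1-2k_j\tau_j+k_j^2.\end{aligned} \label{blocks}
\end{align}
Every choice with $|c_j|<s_j$ occurs, namely for $k_j^2=(1-c_j)^2+s_j^2-c_j^2$ and $\tau_j=(1-c_j)/k_j$.

The network is stable when the spectrum of $J$ lies in the open disc with diameter $(-\ell,1)$, where $\ell=(1+r)/(1-r)$. Let $x_-<\min c_j$ and $x_+>\max c_j$ be the two outer solutions of
\begin{align}
\alpha q(x)=1,\qquad q(x)=\sum_j\frac{p_js_j^2}{(x-c_j)^2},
\end{align}
and define
\begin{align}
\lambda_\pm=x_\pm+\alpha x_\pm\sum_j\frac{p_jc_j}{x_\pm-c_j}. \label{edges}
\end{align}
Our second result also has three parts.

(iv) With probability tending to one, the network is stable if
\begin{align}
-\ell<\lambda_-\quad\text{and}\quad\lambda_+<1, \label{stable}
\end{align}
and unstable if $\lambda_-<-\ell$ or $\lambda_+>1$.

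(v) Call a load $\alpha>0$ a transition if it is a boundary point of the set defined by Eq.~\eqref{stable}. A network with $K$ classes has at most $2K+1$ transitions. For every $K$, some network has exactly $2K+1$.

(vi) Take any $r$ and any loads $0<\alpha_1<\dots<\alpha_{2K}$. There are a network with $K+1$ classes and a load $\alpha_*>\alpha_{2K}$ such that Eq.~\eqref{stable} holds exactly on
\begin{align}
(0,\alpha_*)\setminus\big([\alpha_1,\alpha_2]\cup\dots\cup[\alpha_{2K-1},\alpha_{2K}]\big). \label{windows}
\end{align}

Statement (iv) holds although the support is no longer an ellipse and may be disconnected. The reason is that its nonzero points always lie in the disc with diameter $[\lambda_-,\lambda_+]$. For $K=1$, Eq.~\eqref{edges} gives the edges $c(1+\alpha)\pm\sqrt\alpha(s+c^2/s)$ of Ref.~\cite{TT}. By (v), the three transitions found there are the most that one class allows.

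With one class, stability can be regained only at $\alpha>1$, that is, with more patterns than neurons. Statement (vi) shows that heterogeneity removes this restriction, along with any other restriction on the positions of the windows. In our construction most patterns are weakly self-inhibiting, and $K$ rare classes have strong keys. The common class pulls the right edge to the left as the load grows, while the fluctuations of the rare classes push it to the right.

In conclusion, we have extended the unified Marchenko–Pastur and elliptic density to arbitrary covariances among patterns. For heterogeneous memories, it gives an exact stability criterion, the sharp number of transitions, and networks with any prescribed unstable windows. The proofs assume Gaussian patterns and statistically equivalent neurons, and the exponent in Eq.~\eqref{rate} has not been optimized. They concern linear stability only. The accuracy of retrieval in the reentrant phases, and the effect of nonlinear neurons, remain to be studied.

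\clearpage
\onecolumngrid
\section*{SUPPLEMENTAL MATERIALS}

\subsection{Derivation of the bulk spectral density}

In this section we prove (ii) and the density formula in (i), using Hermitization \cite{Girko,Herm}. Let $\mathcal H$ be the real three-dimensional space of matrices
\[
\zeta=\begin{pmatrix}i\eta&z\\\bar z&i\eta\end{pmatrix},\qquad \zeta^\dagger\zeta=|\zeta|^2=|z|^2+\eta^2 .
\]
They act on block matrices as $\zeta\otimes1$. Inversion preserves $\mathcal H\setminus\{0\}$, and differentiating the inverse shows that $\omega\zeta\omega\in\mathcal H$. We write
\[
\bg=\omega^{-1}=\begin{pmatrix}-iv&\bar g\\g&-iv\end{pmatrix},\qquad g=\frac{\bar w}{|\omega|^2},\qquad v=\frac t{|\omega|^2}.
\]
Let $\cE$ apply $\tr$ to each of the four blocks of a matrix. It obeys the Cauchy–Schwarz inequality $\|\cE[AA']\|^2\le\|\cE[AA^\dagger]\|\,\|\cE[A'^\dagger A']\|$.

Since $(w-T)^\dagger(w-T)$ and $(w-T)(w-T)^\dagger$ have the same spectrum, $\cE[(\omega-\bT)^{-1}]\in\mathcal H$. As $Q=\omega(\omega-\bT)^{-1}\omega-\omega$, also $\cE Q\in\mathcal H$. Directly from the definition,
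\begin{align}
Q=\bT(1-\bg\bT)^{-1}=\bT+Q\bg\bT,\qquad Q(\omega)-Q(\omega')=Q(\omega)(\bg-\bg')Q(\omega'). \label{Qid}
\end{align}
Conjugation by $\diag(1,-1)$ sends $Q$ to $-Q^\dagger$. This gives the block form in Eq.~\eqref{defs}, with $P$ and $P'$ Hermitian. Taking $\omega'=\omega^\dagger$ in Eq.~\eqref{Qid} and using $\tr P=\tr P'$ gives
\begin{align}
\diag(P,P')=vQQ^\dagger=vQ^\dagger Q,\qquad \cE[QQ^\dagger]=\cE[Q^\dagger Q]=|\omega|^2f, \label{ward}
\end{align}
where the second identity extends to $t=0$ by continuity. In particular $\tr P=tf$, so Eq.~\eqref{sc} reads
\[
\zeta=\Psi(\omega)\equiv\omega+\cE Q,\qquad \omega\in\mathcal A\equiv\{\omega\ne0:\ t\ge0,\ \omega-\bT\text{ invertible},\ f\le1\}.
\]

\subsubsection{Ensemble average}

We use Gaussian integration by parts and the Poincaré inequality, as in Ref.~\cite{PS}. Let $0<\eta\le1$, and let $C$ depend only on bounds for $\|T\|$, $\alpha$ and $|z|$. Define
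\[
\bZ=\diag(Z,Z)/\sqrt N,\quad R=(\zeta-\bZ\bT\bZ^\top)^{-1},\quad W=\bZ^\top R\bZ,\quad \hat\bg=\cE R,\quad \bg_N=\E\hat\bg=\omega_N^{-1}.
\]
All moments of $\|\bZ\|$ are bounded, and $\|R\|\le1/\eta$. From $\hat v=\eta\,\cE[R^\dagger R]$ we get $v_N\ge\eta|\bg_N|^2$ and $v_N\ge\eta/C$. Hence $t_N\ge\eta$ and $|\omega_N|\le C/\eta$. Since $Q=\bT+\bT(\omega-\bT)^{-1}\bT$, the matrix $Q_N=Q(\omega_N)$ has norm at most $C/\eta$.

Let $E_{ik}=1_2\otimes e_ie_k^\top$. Integrating by parts in the left factor $\bZ^\top$ of $W$ gives
\[
\E W=\E\big[\hat\bg(1+\bT W)\big]+\frac1N\E\Big[\sum_{i,k}E_{ik}^\top R\bZ\bT E_{ik}^\top R\bZ\Big].
\]
The sum $\sum E_{ik}^\top AE_{ik}^\top$ transposes each block of $A$, so the last term has norm at most $C/(N\eta^2)$. The gradient with respect to $Z$ of each entry of $\hat\bg$ has length at most $C\|\bZ\|/(N\eta^2)$. The Poincaré inequality therefore gives $\E|\hat\bg-\bg_N|^2\le C/(N\eta^2)^2$, and
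\[
\E W=\bg_N(1+\bT\,\E W)+\mathcal R,\qquad \|\mathcal R\|\le C/(N\eta^3).
\]
Thus $\bT\,\E W=Q_N(\bg_N+\mathcal R)$. Cyclicity of the trace in each block gives $\zeta\hat\bg-1=\cE[\bT W]$. Averaging and multiplying by $\omega_N$, we obtain
\begin{align}
|\Psi(\omega_N)-\zeta|\le C/(N\eta^5). \label{approx}
\end{align}

\subsubsection{Solution of the self-consistent equations}

We first prove uniqueness, by a matrix version of a Cauchy–Schwarz argument of Biane \cite{Biane}. For $\omega,\omega'\in\mathcal A$, put $\Delta=\omega-\omega'$ and $\tilde X=(\omega'-\bT)^{-1}\bT$. Equations~\eqref{Qid} and \eqref{ward} give
\begin{align}
\Psi(\omega)-\Psi(\omega')=\Delta-\cE[X\Delta\tilde X],\qquad
|\Psi(\omega)-\Psi(\omega')|\ge\big(1-\sqrt{ff'}\big)|\Delta|. \label{stab}
\end{align}
Suppose that some nonzero $\Delta\in\mathcal H$ satisfies $\Delta=\cE[X\Delta\tilde X]$. Then $\tr[(X^\dagger\Delta)^\dagger\Delta\tilde X]=2|\Delta|^2$. The squared norms of the two factors are $2f|\Delta|^2$ and $2f'|\Delta|^2$, so equality in Cauchy–Schwarz forces $X^\dagger\Delta=\Delta\tilde X$. Since $1+X^\dagger=(1-\bg^\dagger\bT)^{-1}$ and $1+\tilde X=(1-\bg'\bT)^{-1}$, this becomes
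\[
(\omega^\dagger\Delta\bg')\,\bT=\bT\Delta .
\]
The matrices $T$ and $T^\top$ are linearly independent. Comparing blocks shows that $\Delta$ is a multiple of the identity and that $\omega^\dagger\Delta\bg'=\Delta$. Hence $\omega'=\omega^\dagger$, which requires $t=t'=0$ and $\omega=\omega'$. It follows that $\Psi$ is injective on $\mathcal A$. The same argument with $\omega'=\omega$ shows that the derivative of $\Psi$ is invertible at all points of $\mathcal A$ with $t>0$.

Next we bound the solution. Let $\Pi$ project onto the range of $\bT$, so that $\cE\Pi=\kappa$ and $X=\Pi X$. We have $\zeta\bg-1=\cE[\Pi X]$ and $\zeta-\omega=\cE[\bT+X\bT]$. Therefore, on $\mathcal A$,
\begin{align}
\|\zeta\bg-1\|\le\sqrt\kappa,\qquad |\bg|\le\frac{1+\sqrt\kappa}{|\zeta|},\qquad |\zeta-\omega|\le(\kappa+\sqrt\kappa)\|T\|. \label{bounds}
\end{align}
Also, $\omega(\omega-\bT)^{-1}=1+X$ is bounded on $\mathcal A$. So the preimage in $\mathcal A$ of a compact set not containing $\zeta=0$ is compact.

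The image of the nonempty open set $\{t>0,\ f<1\}$ is therefore both open and closed in the half-space $\eta>0$, and so equals it. Letting $\eta\to0$, we conclude that every $\zeta\ne0$ with $\eta\ge0$ has exactly one preimage. This preimage depends continuously on $\zeta$, and real analytically where $t>0$.

\subsubsection{Limit of vanishing regularization}

Define the limiting potential by
\[
\Phi(z,\eta)=\frac1N\log\det(1-\bg\bT)+\log|\omega|^2+\Tr(\zeta\bg)-2 .
\]
The differential of the first two terms is $-\Tr(\Psi(\omega)\,d\bg)$. Thus $d\Phi=\Tr(\bg\,d\zeta)$, that is, $\partial_z\Phi=g$ and $\partial_\eta\Phi=2v$. By Eq.~\eqref{bounds},
\begin{align}
0\le\Phi(z,\eta)-\Phi(z,0)\le C\eta/|z|. \label{det}
\end{align}
For now, we define $\rho$ as the distribution $\nabla^2\Phi(z,0)/4\pi=\partial_{\bar z}g(z,0)/\pi$.

Take $\eta=N^{-1/9}$. For large $N$, Eq.~\eqref{approx} shows that $\Psi(\omega_N)$ lies in the upper half-space, so $\omega_N\in\mathcal A$. The exact solution has $1-f=\eta/t\ge\eta/C$. Hence Eq.~\eqref{stab} gives $|\omega_N-\omega|\le C/(N\eta^6)$. As $|\omega|,|\omega_N|\ge\eta$,
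\begin{align}
\E|\hat\bg-\bg|\le C/(N\eta^8)=CN^{-1/9}. \label{gerr}
\end{align}

To obtain the analogue of Eq.~\eqref{det} for $J$, we bound $G=(z-J)^{-1}$ for $z\ne0$. Let $\xi$ be the squared length of the first row of $Z$. By the Schur complement formula, $1/G_{11}=z-\xi\chi$, where $\chi$ depends only on the direction of that row and on the other rows. Thus $\chi$ is independent of $\xi$. Since $\xi$ is chi-squared distributed, $\log\xi$ has density at most $C\sqrt N$, and
\[
\mathbb P(|zG_{11}|\ge u)\le C\sqrt N/u\qquad(u\ge2).
\]
The law of $J$ is invariant under orthogonal conjugation, so the same bound holds for $e^\top Ge$ with any real unit vector $e$. This controls $G_{ii}$ and $G_{ij}+G_{ji}$.

Moreover, $G_{11}G_{22}-G_{12}G_{21}=G_{11}G'_{22}$, where $G'$ is the resolvent with the first neuron removed, and $G'_{22}$ obeys the same bound. We thus control both the sum and the product of $G_{ij}$ and $G_{ji}$, and so each entry. A union bound gives $\mathbb P(\|zG\|\ge u)\le CN^4/u$.

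Now apply $\log(1+u)\le\frac u{1+u}[1+\log(1+u)]$ with $u=\eta^2/s^2$ to each singular value $s$ of $z-J$:
\[
0\le\Phi_J(z,\eta)-\Phi_J(z,0)\le\eta\hat v\,\big[1+\log(1+\|G\|^2)\big].
\]
Here $\eta\hat v\le1$, and $\E\,\eta\hat v\le CN^{-1/9}/|z|$ by Eqs.~\eqref{bounds} and \eqref{gerr}. By Cauchy–Schwarz, the mean of the right side is at most
\[
CN^{-1/18}|z|^{-1/2}\big(\log N+|\log|z||\big),
\]
which is locally integrable in $z$. We integrate $\Phi_J(z,0)-\Phi(z,0)$ against $\nabla^2\varphi/4\pi$ and replace both potentials by their values at $\eta$. One integration by parts, with $\partial_z\Phi_J=\hat g$ and Eq.~\eqref{gerr}, then proves Eq.~\eqref{rate}.

Replacing $(T,N)$ by $(T\otimes1_k,kN)$ leaves $\Psi$ unchanged. Letting $k\to\infty$ shows that $\rho$ is a positive measure.

The deterministic arguments are unchanged if $T$ is a direct sum of fixed blocks and $\tr$ gives their traces arbitrary positive weights. If these weights are the limits of the multiplicities divided by $N$, then $\Psi$ converges at each fixed $\eta$. The proof above, with $N\to\infty$ followed by $\eta\to0$, gives convergence to the corresponding $\rho$.

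\subsubsection{Evaluation and positivity of the density}

In $\mathcal D$ we have $t>0$ and $f=1$. Equation~\eqref{ward} gives $P,P'\ge0$ and
\[
PB=BP',\qquad \tr P^2+\tr BB^\dagger=\tr P'^2+\tr B^\dagger B=|w|^2+t^2 .
\]
Varying $\zeta=\Psi(\omega)$ gives $\delta\zeta=\cE[Q\,\delta\bg\,Q]-\omega\,\delta\bg\,\omega$. In components,
\[
\begin{pmatrix}\delta z\\\delta\bar z\\\delta\eta\end{pmatrix}=
\begin{pmatrix}d&-a&-2h\\-a&\bar d&-2\bar h\\-h&-\bar h&2b\end{pmatrix}
\begin{pmatrix}\delta g\\\delta\bar g\\\delta v\end{pmatrix}.
\]
We showed above that this matrix is invertible. Its determinant is twice the denominator in Eq.~\eqref{rho}, and Cramer's rule for $\partial_{\bar z}g$ gives that equation.

Since $\rho\ge0$, strict positivity follows once the numerator is shown to be nonzero. Let $S=P^{1/2}P'^{1/2}$ and $\|A\|_2^2=\tr A^\dagger A$. The relation $PB=BP'$ implies $P^{1/2}B=BP'^{1/2}$, and hence $\tr S^\dagger B=\tr PB$. Let $\mu_1\le\mu_2$ be the eigenvalues of the Gram matrix of $S$ and $B$. Using $b=|w|^2-\|B\|_2^2$ and expanding, we find
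\[
ab+|h|^2=\|wS+tB\|_2^2-\mu_1\mu_2,\qquad \mu_1+\mu_2=\tr PP'+\|B\|_2^2\le|w|^2+t^2 .
\]
As $\|wS+tB\|_2^2\ge\mu_1(|w|^2+t^2)$, the numerator is at least $\mu_1^2$. It can therefore vanish only if $\mu_1=0$ and $tB=-wS$.

In that case, the upper left block of $Q=\bT+Q\bg\bT$ gives
\[
|\omega|^2P=(wP+tB)T^\top=w(P-S)T^\top .
\]
If $w\ne0$, then $P^{1/2}B=BP'^{1/2}$ becomes $(P-S)P'^{1/2}=0$. By Eq.~\eqref{ward}, $P'$ and $T^\top$ have the same range, so $(P-S)T^\top=0$. Thus $P=0$ whether or not $w=0$, contradicting $\tr P=t>0$.

\subsection{Support and normalization of the density}

In this section we complete the proof of (i). By uniqueness, the punctured plane is the disjoint union of $\mathcal D$, the nonzero points of $\psi(\Omega)$, and a set $\Gamma$ on which $t=0$ and $f=1$. The first two sets are open. On $\psi(\Omega)$, $g=1/w$ is holomorphic, so $\rho$ vanishes there.

The set $\Gamma$ lies on a real algebraic curve. The mass of a thin strip around a smooth arc is $(2\pi i)^{-1}\oint g\,dz$. Since $g$ is continuous away from the origin, this tends to zero as the strip collapses. Hence $\rho(\Gamma)=0$.

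Every $z_0\in\Gamma$ is a limit of points of $\mathcal D$. Otherwise $t=0$ near $z_0$, and the continuous injection $z\mapsto w$ covers a neighborhood of $w(z_0)$ on which $f(w,0)\le1$. But $f(w,0)$ is a nonconstant sum of squared moduli of rational functions, and has no local maximum. So the nonzero part of the support is $\mathcal D\cup\Gamma$.

For large $z$ we have $t=0$ and $g=1/z+O(z^{-2})$, so the total mass is one. The mass at the origin is the limit of the average of
\[
\RE(zg)=1+\tfrac12\tr X
\]
over small circles. Along a sequence $z\to0$, pass to a subsequence on which $\omega$ and $X$ converge. If $\omega\not\to0$, then $zg\to0$. If $\omega\to0$, then $X(\omega-\bT)=\bT$ shows that the limit $X_0$ satisfies $X_0\Pi=-\Pi$. Since also $X_0=\Pi X_0$, we get $\tr X_0=-2\kappa$ and $\RE(zg)\to1-\kappa$.

For $\kappa<1$, Eq.~\eqref{bounds} excludes the first case, and the atom is $1-\kappa$. For $\kappa\ge1$, both limits are nonpositive, and there is no atom.

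\subsection{Absence of outliers}

In this section we prove (iii). We use Theorem 2.1 of Ref.~\cite{BBH}, which gives the following. Let $H=H_0+\sum_i\xi_iH_i$, with Hermitian $n\times n$ coefficients and independent standard Gaussians $\xi_i$. Let $H_{\rm free}$ be obtained by replacing the $\xi_i$ by free semicircular operators. Put $\sigma^2=\|\sum_{i\ge1}H_i^2\|$, and let $\nu^2$ be the norm of the covariance matrix of the entries of $H$. Then, with probability at least $1-e^{-u^2}$, the spectrum of $H$ lies within
\[
C\big[(\sigma\nu)^{1/2}(\log n)^{3/4}+\nu u\big]
\]
of that of $H_{\rm free}$, where $C$ is universal.

The determinant of $z-J$ equals that of
\[
\mathsf L=\diag(z1_N,1_{2M})+\sum_{i,k}Z_{ik}\mathsf L_{ik},\qquad
\mathsf L_{ik}=\frac1{\sqrt N}\begin{pmatrix}0&e_ie_k^\top\\Te_ke_i^\top&0\end{pmatrix}.
\]
The Hermitization of $\mathsf L$ has $\sigma\le C$ and $\nu\le C/\sqrt N$. To bound $\mathsf L_{\rm free}^{-1}$, we factorize in the manner of Lehner \cite{Lehner}. Write the semicircular operators as $l_{ik}+l_{ik}^\dagger$, where $l_{ik}^\dagger l_{jm}=\delta_{ij}\delta_{km}$.

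Let $z=\psi(w)$ with $w$ as in (iii), and set $\mathsf G=\diag(w^{-1}1_N,\,w(w-T)^{-1})$. Its norm is at most $1+1/\epsilon$. Direct multiplication gives $\mathsf G^{-1}+\sum\mathsf L_{ik}\mathsf G\mathsf L_{ik}=\diag(z,1)$, and therefore
\[
\mathsf L_{\rm free}=(1+\mathsf N')\,\mathsf G^{-1}(1+\mathsf N),\qquad
\mathsf N=\sum\mathsf G\mathsf L_{ik}\otimes l_{ik},\qquad \mathsf N'=\sum\mathsf L_{ik}\mathsf G\otimes l_{ik}^\dagger .
\]
For scalars $d_1,d_2$ and $f=f(w,0)$,
\begin{align*}
\mathsf N^\dagger\diag(d_1,d_2)\,\mathsf N&=\diag\big(|w|^2fd_2,\ d_1/|w|^2\big),\\
\mathsf N'\diag(d_1,d_2TT^\top)\,\mathsf N'^\dagger&=\diag\big(|w|^2fd_2,\ d_1TT^\top/|w|^2\big).
\end{align*}
Applying either map twice multiplies by $f$. Also, $\mathsf N'\mathsf N'^\dagger$ has the form $\diag(d_1,d_2TT^\top)$ with bounded coefficients. Hence $\|\mathsf N^k\|$ and $\|\mathsf N'^k\|$ are at most $C(1-\epsilon)^{k/4}$, and Neumann series give $\|\mathsf L_{\rm free}^{-1}\|\le C$.

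Take $u$ to be a small multiple of $\sqrt N$. The smallest singular value of $\mathsf L$ then exceeds a positive constant, except with probability $e^{-cN}$. This singular value is $1$-Lipschitz in $z$, and $z$ ranges over a bounded set. A finite net proves (iii).

For finitely many repeated blocks, $\|T(w-T)^{-1}\|$ is bounded on compact subsets of $\Omega$, and $f$ and $\psi$ converge uniformly there. By Rouché's theorem, (iii) then covers any compact subset of the limiting set $\psi(\Omega)$. Since $\|J\|\le C$ with probability tending to one, no eigenvalue stays away from $\operatorname{supp}\rho\cup\{0\}$. Conversely, convergence to $\rho$ places eigenvalues near every point of the support.

\subsection{Reduction to the density for identical patterns}

For a block \eqref{blocks}, we have $T_j^2=c_jT_j$ and $T_jT_j^\top T_j=s_j^2T_j$. Substitution in $Q=\bT+Q\bg\bT$ verifies
\[
P=vT_jT_j^\top/D_j,\qquad B=(1-c_j\bar g)T_j/D_j,\qquad D_j=|1-c_jg|^2+s_j^2v^2 .
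\]
Take one class with $s=1$ and $c=\tau$, and put $u=|\omega|^2$. In the bulk, Eq.~\eqref{sc} becomes $u=\alpha/D$ and $z=u[\tau+(1-\tau^2)\bar g]$. Eliminating $v$ and $g$ gives $u^2-(\alpha-1)(1-\tau^2)u=|z|^2$. Hence
\[
\rho_{\rm b}=\frac{\partial_{\bar z}g}{\pi}=\frac1{\pi(1-\tau^2)\sqrt{(\alpha-1)^2(1-\tau^2)^2+4|z|^2}} .
\]
The boundary is the image under $\psi$ of $|w-\tau|=\sqrt\alpha$, an ellipse with center $\tau(1+\alpha)$ and semiaxes $\sqrt\alpha(1\pm\tau^2)$. Rescaling $z$ by $\sqrt\alpha$ gives Eq.~(9) of Ref.~\cite{TT}, where its Marchenko–Pastur and elliptic limits are derived.

\subsection{Stability of the memory network}

\subsubsection{The two real edges}

In this part we prove (iv). Since $T_j(w-T_j)^{-1}=T_j/(w-c_j)$, we have
\[
f(w,0)=\alpha\sum_j\frac{p_js_j^2}{|w-c_j|^2},\qquad
\psi(w)=w+\alpha\bar c+\alpha\sum_j\frac{p_jc_j^2}{w-c_j},\qquad \bar c\equiv\sum_jp_jc_j .
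\]
Thus $\lambda_\pm=\psi(x_\pm)$, and each of these is zero or belongs to $\Gamma\subset\operatorname{supp}\rho$.

Let $w$ run over the circle with diameter $[x_-,x_+]$, with polar angle $\theta$ about its center. Each $|w-c_j|^2$ is affine in $\cos\theta$, so $f$ is convex in $\cos\theta$. As $f=1$ at both ends, $f\le1$ on the circle. The maximum principle gives $f<1$ outside it.

Each $1/(w-c_j)$ runs over the circle with diameter $[1/(x_--c_j),\,1/(x_+-c_j)]$. A positive combination of discs with real diameters is the disc whose endpoints are the same combination of the endpoints. Therefore $\psi$ maps the circle into the closed disc with diameter $[\lambda_-,\lambda_+]$.

For $z$ outside that disc, the image curve does not wind around $z$. The only pole of $\psi$ outside the circle is the simple pole at infinity, so the argument principle gives $z=\psi(w)$ for some $w$ outside the circle. If $z\neq0$, then $w\ne0$ and $z\in\psi(\Omega)$. Hence the nonzero part of the support lies in the disc. The origin is always inside the stability region, so convergence of the spectrum proves (iv).

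\subsubsection{Number of transitions}

In this part we prove (v). The point $x_+$ increases strictly with $\alpha$ from $\max c_j$ to $\infty$, and $x_-$ decreases strictly. Since $|c_j|<s_j$, we have $\psi'(x_\pm)>1-\alpha q(x_\pm)=0$. In
\[
\frac{d\lambda_\pm}{d\alpha}=\bar c+\psi'(x_\pm)\frac{dx_\pm}{d\alpha}+\sum_j\frac{p_jc_j^2}{x_\pm-c_j},
\]
the last two terms together therefore have the sign $\pm$. So $\lambda_+$ is strictly increasing if $\bar c\ge0$, and $\lambda_-$ is strictly decreasing if $\bar c\le0$. If $\bar c<0$, then $\lambda_-\to-\infty$.

For any level $\lambda$,
\[
\lambda_\pm-\lambda=\alpha F_\lambda(x_\pm),\qquad F_\lambda(x)=(x-\lambda)q(x)+x\sum_j\frac{p_jc_j}{x-c_j}.
\]
This rational function has denominator $\prod_j(x-c_j)^2$ and tends to $\bar c$ at infinity. If $\bar c\ne0$, it has at most $2K$ zeros. Then one of the equations $\lambda_+=1$ and $\lambda_-=-\ell$ has at most one solution, and the other has at most $2K$. If $\bar c=0$, each has at most one. This proves the upper bound.

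To attain it, let $\Lambda=(16K^2)^2$ and choose $c_j=-\Lambda^j$, $s_j^2=8K\Lambda^{2j}$ and $p_j\propto\Lambda^{-j}$. Then $F_1$ is a positive multiple of
\[
\sum_{i=1}^K\frac{8K\Lambda^i(x-1)}{(x+\Lambda^i)^2}-\sum_{i=1}^K\frac{x}{x+\Lambda^i}.
\]
This is negative at $x=1$. At $x=\Lambda^j$, the first sum is at least $K$ and the second is less than $K$. At $x=\Lambda^{j+1/2}$, the first is at most $8K^2/\sqrt\Lambda=1/2$ and the second exceeds $1/2$. Thus $\lambda_+-1$ changes sign exactly $2K$ times and ends negative. Choose $r$ so close to one that $\lambda_-$ reaches $-\ell$ only after these crossings. This gives $2K+1$ transitions.

For one class with $c\ge0$, we have $|\lambda_-|\le\lambda_+$ and $\lambda_+$ increases, so there is no reentrance. For $c<0$, $\lambda_+=1$ is a quadratic equation in $\sqrt\alpha$ whose roots have product $1+1/|c|$. Stability is regained at the larger root, which requires $\alpha>1$.

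\subsubsection{Networks with prescribed unstable windows}

In this part we prove (vi). We first solve an interpolation problem, using the electrostatic method of Stieltjes \cite{Szego}. On $(0,\infty)^K$, consider
\[
\mathcal W(y)=\frac{\prod_jy_j\prod_{j<k}(y_j-y_k)^2}{\prod_j\prod_{i=1}^{2K}(y_j+\alpha_i)}\le C\prod_j\frac{y_j}{(1+y_j)^2}.
\]
The bound shows that $\mathcal W$ attains its maximum at an interior point, where the $y_j$ are distinct. At that point, put
\[
\Theta(\xi)=\frac{\prod_{i=1}^{2K}(\xi-\alpha_i)}{\xi\prod_j(\xi+y_j)^2}.
\]
The logarithmic derivative of $(\xi+y_j)^2\Theta(\xi)$ at $\xi=-y_j$ equals $\partial_{y_j}\log\mathcal W=0$. So $\Theta$ has no residue at $-y_j$, and the coefficient of its double pole there is negative. Since $\xi\Theta\to1$ at infinity, the partial fraction expansion is
\begin{align}
\Theta(\xi)=\frac1\xi-q_0(\xi),\qquad q_0(\xi)=\sum_{j=1}^K\frac{\sigma_j}{(\xi+y_j)^2},\qquad\sigma_j>0. \label{interp}
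\end{align}
In particular, $q_0(\alpha_i)=1/\alpha_i$.

For small $\gamma>0$, take the $K+1$ classes
\[
(c_0,s_0^2,p_0)=(-\gamma,\,4\gamma^2,\,1-K\gamma^3),\qquad (c_j,s_j^2,p_j)=(1-\gamma y_j,\,\sigma_j/\gamma,\,\gamma^3)\quad(1\le j\le K).
\]
With $x=1+\gamma\xi$, we have $q(x)=q_0(\xi)+O(\gamma^2)$ and
\begin{align}
\frac{F_1(x)}\gamma=\xi q_0(\xi)+\frac{4\gamma^2p_0\xi}{(x+\gamma)^2}-\frac{p_0x}{x+\gamma}+\gamma x\sum_{j=1}^K\frac{c_j}{\xi+y_j}. \label{Fg}
\end{align}
Uniformly on $\xi\ge0$, this is $-\xi\Theta(\xi)+O(\gamma)$, and the derivatives converge on compact sets.

For $-\min y_j<\xi<0$, the right side of Eq.~\eqref{Fg} is at most
\[
-1+O(\gamma)+\sum_j\Big[\frac{\xi\sigma_j}{(\xi+y_j)^2}+\frac\gamma{\xi+y_j}\Big].
\]
The $j$th bracket is negative if $\xi<-y_j/2$, and is at most $O(\gamma)$ otherwise. So $F_1<0$ in this range. It follows that $\lambda_+-1$ starts negative and has exactly $2K$ zeros. They are all sign changes and occur at loads close to the $\alpha_i$. This persists under small changes of $(\sigma,y)$.

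We now adjust $(\sigma,y)$ to place the zeros exactly. Let $\xi_i$ be the value of $\xi$ corresponding to $x_+$ at load $\alpha_i$. The $2K$ equations $F_1(1+\gamma\xi_i)/\gamma=0$ are smooth in $(\sigma,y,\gamma)$, including at $\gamma=0$. There they read $\xi_i/\alpha_i-1=0$, with $q_0(\xi_i)=1/\alpha_i$, and they hold by Eq.~\eqref{interp}. Their Jacobian in $(\sigma,y)$ is singular only if a nontrivial variation
\[
\delta q_0(\xi)=\int_0^\infty ue^{-\xi u}\sum_{j=1}^K(\delta\sigma_j-\sigma_j\,\delta y_j\,u)\,e^{-y_ju}\,du
\]
vanishes at all $2K$ points $\alpha_i$.

An exponential polynomial with $2K$ real coefficients, not all zero, has at most $2K-1$ real zeros. A Laplace transform has no more zeros than its integrand has sign changes. (Both facts are in Part V of Ref.~\cite{PolyaSzego}.) So the Jacobian is invertible, and the implicit function theorem gives exact solutions for all small $\gamma$.

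Finally, $\bar c<0$ for small $\gamma$, so $\lambda_-$ decreases to $-\infty$. At load $\alpha_{2K}$, the rare classes contribute $O(\gamma^2)$ to $q(x_-)$. Hence $|x_-+\gamma|$ is of order $\gamma$, and $\lambda_-=O(\gamma)>-\ell$. The load $\alpha_*$ at which $\lambda_-=-\ell$ therefore exceeds $\alpha_{2K}$, which proves Eq.~\eqref{windows}.

\begin{thebibliography}{99}
\bibitem{MP} V. A. Marchenko and L. A. Pastur, Math. USSR Sb. \textbf{1}, 457 (1967).
\bibitem{SC} J. W. Silverstein and S.-I. Choi, J. Multivariate Anal. \textbf{54}, 295 (1995).
\bibitem{Girko} V. L. Girko, Theory Probab. Appl. \textbf{29}, 694 (1985); \textbf{30}, 677 (1986).
\bibitem{Sommers} H.-J. Sommers, A. Crisanti, H. Sompolinsky, and Y. Stein, Phys. Rev. Lett. \textbf{60}, 1895 (1988).
\bibitem{KS} E. Kanzieper and N. Singh, J. Math. Phys. \textbf{51}, 103510 (2010).
\bibitem{ABK} G. Akemann, S.-S. Byun, and N.-G. Kang, Ann. Henri Poincaré \textbf{22}, 1035 (2021).
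\bibitem{Baron} J. W. Baron, Phys. Rev. E \textbf{111}, 034217 (2025).
\bibitem{TT} A. Tomoto and J. Teramae, arXiv:2505.11948.
\bibitem{KA} T. Kohonen, IEEE Trans. Comput. \textbf{C-21}, 353 (1972); S. Amari, \emph{ibid.} \textbf{C-21}, 1197 (1972).
\bibitem{Jarosz} A. Jarosz, arXiv:1010.2981.
\bibitem{NT} M. A. Nowak and W. Tarnowski, J. Stat. Mech. (2017) 063405.
\bibitem{VB} Vinayak and L. Benet, arXiv:1403.7250.
\bibitem{BVR} J. W. Baron, P. Valigi, and T. Rogers, arXiv:2612.27209.
\bibitem{BP} P. Bousseyroux and M. Potters, arXiv:2609.03618.
\bibitem{BH} A. Bose and W. Hachem, J. Multivariate Anal. \textbf{178}, 104623 (2020).
\bibitem{Han} Y. Han, arXiv:2611.20657.
\bibitem{BYZ} S. Belinschi, Z. Yin, and P. Zhong, arXiv:2209.11823.
\bibitem{AK} J. Alt and T. Krüger, arXiv:2409.15405.
\bibitem{Herm} R. A. Janik, M. A. Nowak, G. Papp, and I. Zahed, Nucl. Phys. B \textbf{501}, 603 (1997); J. Feinberg and A. Zee, \emph{ibid.} \textbf{504}, 579 (1997).
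\bibitem{PS} L. Pastur and M. Shcherbina, \emph{Eigenvalue Distribution of Large Random Matrices} (AMS, 2011).
\bibitem{Biane} P. Biane, Indiana Univ. Math. J. \textbf{46}, 705 (1997).
\bibitem{BBH} A. S. Bandeira, M. T. Boedihardjo, and R. van Handel, Invent. Math. \textbf{234}, 419 (2023).
\bibitem{Lehner} F. Lehner, Amer. J. Math. \textbf{121}, 453 (1999).
\bibitem{Szego} G. Szegő, \emph{Orthogonal Polynomials} (AMS, 1975), Sec. 6.7.
\bibitem{PolyaSzego} G. Pólya and G. Szegő, \emph{Problems and Theorems in Analysis II} (Springer, 1976).
\end{thebibliography}

\end{document}
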